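\documentclass[a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition} \newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\spt}{spt}
\def\rr{{\mathbb R}}
\def\cc{{\mathbb C}}
\def\nn{{\mathbb N}}
\def\zz{{\mathbb Z}}
\def\ee{{\mathbb E}}
\def\su{\subset}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\om{\omega}
\def\ka{\kappa}
\def\ep{\varepsilon}
\def\si{\sigma}
\def\te{\theta}
\def\phi{\varphi}
\def\leb{\mathcal{L}}
\def\hau{\mathcal{H}}
\def\pp{\mathcal{P}}
\def\lkb{\lesssim}
\def\gkb{\gtrsim}
\def\ldim{\underline{\dim}_{\mathrm M}\,}
\def\pdim{\dim_{\mathrm P}}

\begin{document}

\title[Dimension of Besicovitch sets of rectifiable curves]{Sharp dimension bounds for Besicovitch sets of rectifiable curves and Cantor graphs}
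\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Minkowski dimension, Hausdorff dimension, Besicovitch set, rectifiable curve, radial projection, Cantor staircase}
\subjclass[2020]{28A78, 28A75}

\begin{abstract}
A $\Ga$-Besicovitch set is a planar set containing a rotated copy of $\Ga$ in every direction. We prove that if $\Ga$ is any rectifiable curve not contained in a circle, then every such set has lower Minkowski dimension and packing dimension at least $3/2$. For lower Minkowski dimension this is best possible. The bound holds for all rectifiable sets whose normal lines are neither concurrent nor parallel. For Cantor graphs over Cantor sets of dimension $s\le 1/2$, whose normal lines are parallel, we show that the infimum of the Hausdorff dimensions of their Besicovitch sets is $2-s$. In particular, the bound $\min(2-s^2,1/s)$ of Altaf, Cs\"ornyei and H\'era does not hold in the generality in which it was stated.
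\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Davies \cite{D}, a planar set containing a unit segment in every direction has Hausdorff dimension 2. A circle, on the other hand, contains a copy of each of its arcs in every direction. So one may ask, for a general curve $\Ga$, how small a $\Ga$-Besicovitch set can be, that is, a set containing a translate of every rotation of $\Ga$. Chang and Cs\"ornyei \cite{CC} proved that for every rectifiable $\Ga$ there is a set of zero area containing almost every point of a copy of $\Ga$ in each direction. For $C^3$ curves other than circular arcs the dimension is always 2. As explained in \cite{ACH}, this follows from the work of Zahl \cite{Z} and of Pramanik, Yang and Zahl \cite{PYZ}, and it depends on curvature.

Altaf, Cs\"ornyei and H\'era \cite{ACH} asked what happens for curves that are not smooth, and suggested that the answer is governed by the geometry of the normal lines. They studied Cantor graphs, whose normal lines are parallel, and stated the lower bound $\min(2-s^2,1/s)$, where $s$ is the dimension of the underlying Cantor set. Altaf \cite{A} then constructed a less regular Cantor graph with a Besicovitch set of dimension 1. For Hausdorff dimension, no bound above 1 can hold for all non-circular curves: already a union of two circular arcs has a Besicovitch set of Hausdorff dimension 1 (see \cite{CC,ACH}), because the two arcs can be compressed at different scales. This leaves the question whether a curve other than a circular arc can be compressed all at once, that is, in the sense of Minkowski dimension.

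In this paper we show that it cannot, and we find the optimal bound. \emph{Every Besicovitch set of a rectifiable curve that does not lie on a circle has lower Minkowski dimension at least $3/2$}, and $3/2$ is attained by curves made of two circular arcs. The lower bound also holds for packing dimension. We are not aware of an earlier bound above 1 for this class of curves. The proof uses only that the normal lines are not all concurrent and not all parallel, and it gives a sharp estimate for the union of the images of $\Ga$ under an arbitrary set of rigid motions. Such unions were studied by Simon and Taylor \cite{ST} for translates of piecewise $C^2$ curves, and by Cheong, Pham and Shen \cite{CPS} for general sets, in terms of a Fourier dimension. For Minkowski dimension when $\Ga$ consists of two points, see Shmerkin and Yu \cite{SY} and C\'ordoba and Sun \cite{CS}.

We also return to parallel normal lines. For the Cantor graphs of \cite{ACH} with $s\le 1/2$ we show that the optimal bound for Hausdorff dimension is $2-s$. This contradicts the main theorem of \cite{ACH} as it is stated; Remark \ref{gap} explains the discrepancy.

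A rectifiable curve is nearly straight at small scales, but with no rate. We therefore compute entropy over ranges of scales of bounded length, following the local entropy averages of Hochman and Shmerkin \cite{HS}. In each range we compare two pieces of $\Ga$. A small motion is detected by its components along their normal lines, and the radial projection theorem of Orponen, Shmerkin and Wang \cite{OSW}, applied in the space of lines, shows that the two pieces together detect up to two dimensions of motions. This does not suffice, since rigid motions form a three-dimensional space, and a one-dimensional set of them can be three-dimensional at coarse scales and discrete at fine ones. The main new step, Lemma \ref{large}, recovers what is lost in this case.

Section \ref{setup} contains the definitions and the statements. In Section \ref{main} we prove the main estimate, Proposition \ref{cover}, and in Section \ref{deduce} we deduce the lower bounds from it. The examples are constructed in Section \ref{examples}.

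\subsection{Notation}
We identify $\rr^2$ with $\cc$, and write $\langle\cdot,\cdot\rangle$ for the real inner product. Area is denoted by $\leb$, the $\de$-neighborhood of $U$ by $U(\de)$, and the least number of $\de$-balls covering $U$ by $N(U,\de)$. We write $\dim$, $\pdim$ and $\ldim$ for Hausdorff, packing and lower Minkowski dimension, with $\ldim E=\infty$ if $E$ is unbounded, and $\hau^\al_\infty$ for Hausdorff content. See \cite{M} for their basic properties.

A dyadic cube of level $k$ is a half-open dyadic cube of side $2^{-k}$, and $[x]_k$ is the one containing $x$. Logarithms are to base 2, and $H$ is Shannon entropy. We write $x\lkb y$ or $x=O(y)$ if $|x|\le Cy$, where $C$ depends only on the sets under consideration and not on any scale. Other dependence is shown by subscripts.

\section{The setup and our main results}
\label{setup}

\subsection{Rectifiable sets and their normal lines}
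By a \emph{rectifiable set} we mean an $\hau^1$-measurable set $\Ga\su\rr^2$ of positive $\hau^1$-measure that is covered, up to a null set, by countably many $C^1$ arcs. These arcs define a normal line at almost every point of $\Ga$. A \emph{rectifiable curve} is the image of a non-constant Lipschitz map on a compact interval. A \emph{pencil} is the family of all lines through a point, or of all lines with a given direction. We say that $\Ga$ is \emph{non-degenerate} if no pencil contains the normal lines at almost all points of $\Ga$.

\subsection{Besicovitch sets of rectifiable curves}
We identify the rigid motion $g(z)=e^{i\te}z+\om$, $\te\in[0,2\pi)$, with the point $(\te,\om)\in\rr^3$. For a set $G$ of rigid motions let $G(\Ga)=\bigcup_{g\in G}g(\Ga)$. A set $E$ is a \emph{$\Ga$-Besicovitch set} if $E\supset G(\Ga)$ for some $G$ containing a motion of every angle. No measurability is assumed. Our main result is the following.

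\begin{theorem}
\label{curves}
Let $\Ga$ be a rectifiable curve that is not contained in a circle. Then every $\Ga$-Besicovitch set $E$ satisfies
$$\ldim E\ge \frac32\qquad\text{and}\qquad \pdim E\ge\frac32 .$$
If $\Ga$ is contained in the union of two circles, then there is a compact $\Ga$-Besicovitch set $E$ with $\ldim E=3/2$.
\end{theorem}

Thus the bound is attained even by a strictly convex $C^{1,1}$ arc. The lower bounds come from a more general statement.

\begin{theorem}
\label{general}
Let $\Ga$ be a non-degenerate rectifiable set and $G$ a non-empty set of rigid motions. Then both $\ldim G(\Ga)$ and $\pdim G(\Ga)$ are at least
$$\min\left(2,\ 1+\frac{\dim G}{2}\right).$$
\end{theorem}

This is sharp for every value of $\dim G$ up to 2: take two perpendicular segments parallel to the axes, and the translations by $A\times A$ for a self-similar set $A\su\rr$ with the open set condition. Neither kind of pencil can be allowed in the theorem. For concurrent normals this is shown by a circle, and for parallel normals by the set in \cite{A}, whose construction gives lower Minkowski dimension 1.

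\subsection{Besicovitch sets of Cantor graphs}
Let $2\le b<a$ be integers and $s=\log b/\log a$. For every finite word $\mathbf y$ in the digits $0,\dots,b-1$, including the empty one, choose an injection $d\mapsto x(\mathbf y,d)$ of $\{0,\dots,b-1\}$ into $\{0,\dots,a-1\}$. The corresponding \emph{Cantor graph} is
$$\Ga=\Big\{\Big(\sum_{j\ge1} x(y_1,\dots,y_j)a^{-j},\ \sum_{j\ge1} y_jb^{-j}\Big): y_j\in\{0,\dots,b-1\}\Big\}.$$
This is the class defined in \cite[Section 2]{ACH}, indexed by the vertical digits. If all the injections are increasing, we call $\Ga$ \emph{monotone}; it is then the devil's staircase of a Cantor set of dimension $s$, without its horizontal segments.

\begin{theorem}
\label{cantor}
If $a\ge 4b$, then there are a monotone Cantor graph $\Ga$ and a compact $\Ga$-Besicovitch set $E$ with
$$\dim E\le\ldim E\le \max(2-s,\,1+s)+\frac{\log 4}{\log a}.$$
Consequently, if $s\le1/2$, then the infimum of $\dim E$, over all Cantor graphs with this value of $s$ and all their Borel Besicovitch sets, equals $2-s$.
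\end{theorem}

\begin{remark}
\label{gap}
For $a=2^{10}$ and $b=2^5$ we get $\dim E\le 1.7$, whereas \cite[Theorem 2.1]{ACH} asserts $\dim E\ge1.75$. (We use the numbering of the arXiv version.) In the proof of \cite[Lemma 3.6]{ACH}, the tails of the expansions, from the $(m+1)$st digit to the $n$th, are taken to range over one set of $b^{n-m}$ elements, and a tail is recovered from its vertical coordinate. Both steps are correct if the injections depend only on the length of $\mathbf y$, and our example says nothing about that case. They fail when the injections depend on $\mathbf y$ itself, as the definition permits. The bound $2-s$ of \cite[Remark 3.5]{ACH} does not use that lemma.
\end{remark}

We do not determine the infimum for $s>1/2$. We also do not know whether $3/2$ is optimal for packing dimension, or whether Theorem \ref{curves} holds for non-rectifiable curves.

\section{Main proof}
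\label{main}

\subsection{Admissible pairs}
A \emph{piece} consists of a unit speed $C^1$ map $\ga:I\to\rr^2$ on a compact interval of length at most 1, and a compact set $K\su I$ of positive measure. We require that the derivative $\dot\ga=(\tau_1,\tau_2)$ is never horizontal and that $|\dot\ga(t)-\dot\ga(t')|\le 1/10$ on $I$. The normal line at $\ga(t)$ has the equation $y=ux+v$, where
\begin{equation}
\label{dual}
(u,v)=\xi(t):=\frac1{\tau_2(t)}\big(-\tau_1(t),\ \langle\ga(t),\dot\ga(t)\rangle\big).
\end{equation}
The lines of the $(u,v)$-plane correspond to pencils. The distance of $\ga(t')$ from the normal line at $\ga(t)$ is at least $\frac9{10}|t-t'|$, and it is $O(|\xi(t)-\xi(t')|)$. Hence $\xi$ is injective, and if $t$ is uniformly distributed on $K$, then the law $\mu$ of $\xi(t)$ satisfies
\begin{equation}
\label{frostman}
\mu(B(x,r))\lkb r\qquad (x\in\rr^2,\ r>0).
\end{equation}

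Two pieces $(\ga_1,K_1)$, $(\ga_2,K_2)$ form an \emph{admissible pair} if the compact sets $\xi_1(K_1)$, $\xi_2(K_2)$ are disjoint and one of the following holds:
\begin{enumerate}[(a)]
\item $\mu_1$ and $\mu_2$ vanish on every line;
\item $\xi_1(K_1)$ lies on a line that does not meet $\xi_2(K_2)$.
\end{enumerate}
Admissibility is preserved if each $K_j$ is replaced by a compact subset of positive measure.

Throughout this section we fix an admissible pair and $R\ge1$, and write $\Ga_j=\ga_j(K_j)$. Implicit constants may depend on these data. Our goal is the following estimate.

\begin{prop}
\label{cover}
Let $\ep>0$ and $\de=2^{-n}$. Suppose that $G\su[0,2\pi)\times B(0,R)$ has at most $(r/\de)^2$ points in each dyadic cube of side $r\ge\de$. Then
$$N(G(\Ga_1),\de)\cdot N(G(\Ga_2),\de)\gkb_\ep\de^{-2+\ep}\,|G|.$$
\end{prop}

We use the radial projection theorem in its ``thin tubes'' form.

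\begin{theorem}[Orponen, Shmerkin and Wang {\cite[Section 2]{OSW}}]
\label{osw}
Let $\mu_1,\mu_2$ be Borel probability measures on $\rr^2$ with disjoint compact supports, which satisfy \eqref{frostman} and vanish on lines. For all $\si<1$ and $\eta>0$ there are $C$ and a Borel set $X$ with $(\mu_1\times\mu_2)(X)\ge1-\eta$ such that
$$\mu_2(\{y\in\ell(r):(x,y)\in X\})\le Cr^\si$$
for every $x\in\spt\mu_1$, every line $\ell$ through $x$ and every $r>0$.
\end{theorem}

This is the quantitative version of \cite[Theorem 1.1]{OSW}, obtained there by iterating Lemma 2.8, starting from Proposition 2.4. The hypothesis in \cite{OSW} is that all sufficiently thin tubes have small measure, which follows from ours by compactness.

From now on $t_1,t_2$ are independent and uniformly distributed on $K_1,K_2$.

\begin{lemma}
\label{strips}
For each $\ep>0$ there is an event $W$, depending only on $(t_1,t_2)$, with probability at least $1-\ep$, such that for every strip $S$ of width $r$,
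$$\mathbb P\big(W\text{ holds and }\xi_1(t_1),\xi_2(t_2)\in S\big)\lkb_\ep r^{2-\ep}.$$
\end{lemma}

\begin{proof}
Let $\si=1-\ep/2$, and let $\ell_{xy}$ be the line through $x$ and $y$. We claim that for $(\mu_1\times\mu_2)$-almost all $(x,y)$,
\begin{equation}
\label{finite}
\sup_{r>0}r^{-\si}\mu_j(\ell_{xy}(r))<\infty\qquad(j=1,2).
\end{equation}
Given this, let $W$ be the event that both suprema at $(\xi_1(t_1),\xi_2(t_2))$ are at most a large constant. Suppose $S$ contains a pair $x,y$ arising from $W$. Since $|x-y|\gkb1$, the part of either support lying in $S$ is contained in $\ell_{xy}(O(r))$. So $\mu_1(S)\mu_2(S)\lkb_\ep r^{2\si}$, as required.

In case (a), take $X$ from Theorem \ref{osw} and fix $x$. Let $\nu$ and $\nu'$ be the images of $\mu_2$ and of its restriction to $\{y:(x,y)\in X\}$ under the map sending $y$ to the direction of $\ell_{xy}$. Then $\nu'\le\nu$ and $\nu'(B(e,r))\le C'r^\si$. By the differentiation theorem for measures, $\nu'(B(e,r))/\nu(B(e,r))$ has a positive limit as $r\to0$ for $\nu'$-almost every $e$. As the supports are separated, this gives \eqref{finite} for $j=2$ almost everywhere on $X$. Let $\eta\to0$. The case $j=1$ is symmetric.

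In case (b), let $\ell$ be a line through some $y\in\spt\mu_2$. Two points $x,x'\in\spt\mu_1\cap\ell(r)$ form with $y$ a triangle whose area is both $\gkb|x-x'|$ and $\lkb r$. Hence $\mu_1(\ell(r))\lkb r$ by \eqref{frostman}, which settles $j=1$. Next, if $y'\in\spt\mu_2\cap\ell_{xy}(r)$, then $x$ lies within $O(r/|y-y'|)$ of $\ell_{yy'}$. So for $r\le1/2$,
$$\iint\mu_2(\ell_{xy}(r))\,d\mu_1(x)\,d\mu_2(y)\lkb\iint\min\Big(1,\frac r{|y-y'|}\Big)d\mu_2(y)\,d\mu_2(y')\lkb r\log\frac1r .$$
Markov's inequality and the Borel--Cantelli lemma along dyadic $r$ give \eqref{finite} for $j=2$.
\end{proof}

\subsection{Two kinds of scales}
We begin the proof of Proposition \ref{cover}. We may assume that $G$ is non-empty and $\ep\le1/2$. Fix an integer $T$ with $\log(6T+2)\le\ep T$. Increasing $n$ by less than $T$, we may assume that $T$ divides $n$.

We first make $G$ uniform by the usual pigeonholing (see for example \cite{KS}). For $k=n-T,n-2T,\dots,0$ in turn, sort the cubes of level $k$ according to the interval $[2^l,2^{l+1})$, $0\le l\le3T$, containing their number of occupied subcubes of level $k+T$. Keep the class that carries the most points, and keep exactly $2^l$ occupied subcubes in each of its cubes. At the end keep one occupied unit cube. We retain $\gkb(6T+2)^{-n/T}|G|\ge\de^\ep|G|$ points, and we call the new set $G$ again.

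Now for $k\in T\zz\cap[0,n]$, all cubes of level $k$ that meet $G$ contain equally many of its points. Let $2^{F(k)}$ be the number of these cubes, and put
$$F^*(k)=\min\big\{F(m)+2(k-m):\ m\in T\zz\cap[0,k]\big\}.$$
Clearly $F^*\le F$, $F^*(0)=0$ and $F^*(k+L)\le F^*(k)+2L$. The hypothesis on $G$ gives $F(n)-F(m)\le2(n-m)$, so
\begin{equation}
\label{end}
F^*(n)=F(n)=\log|G|.
\end{equation}
We call $F(k)-F^*(k)$ the \emph{surplus} at level $k$.

Let $g$ be uniformly distributed on $G$ and independent of $t_1,t_2$. Define
$$h_j(k)=H\big([g\ga_j(t_j)]_k\big),\qquad h=h_1+h_2 .$$
For each $L\in\nn$ fix $0<\rho(L)\le2^{-L}$ such that $|\dot\ga_j(t)-\dot\ga_j(t')|\le2^{-L}$ whenever $|t-t'|\le\rho(L)$. In the next two lemmas, $k$ and $L$ are multiples of $T$ with $k+L\le n$ and $2^{-k}\le\rho(L)$. The first is useful when the surplus is small, and the second when it is large.

\begin{lemma}
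\label{small}
We have
$$h(k+L)-h(k)\ge2L+F^*(k+L)-F(k)-3\ep L-O_\ep(1).$$
\end{lemma}

\begin{lemma}
\label{large}
For every sufficiently large $L$ there is $Q(L)$, independent of $G$, $n$ and $k$, such that if the surplus at level $k$ is at least $Q(L)$, then
$$h_j(k+L)-h_j(k)\ge2L-\log L-O(1)\qquad(j=1,2).$$
\end{lemma}

Both proofs separate the entropy along the curve from the entropy across it. When dealing with a single piece we omit the index $j$. For two motions $g=(\te,\om)$ and $g'=(\te',\om')$, put $\phi=\te'-\te$, $w=e^{-i\te}(\om'-\om)$, and
\begin{equation}
\label{disp}
\begin{aligned}
U(t)&=e^{-i\te}\big(g'\ga(t)-g\ga(t)\big)=(e^{i\phi}-1)\ga(t)+w,\\
D(t)&=\langle U(t),i\dot\ga(t)\rangle .
\end{aligned}
\end{equation}
Thus $D(t)$ is the normal component of the displacement between the two copies of $\ga(t)$.

\begin{lemma}
\label{step}
Let $2^{-k}\le\rho(L)$. Suppose that $\pp_t$ is a partition of $G$, depending measurably on $t\in K$, such that
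$$|U(t)|\lkb2^{-k}\quad\text{and}\quad|\phi|\le2^{-L}$$
whenever $g,g'$ lie in the same cell of $\pp_t$. Let $P$ be the cell of $\pp_t$ containing $g$. Then there is an integer valued function $Y=Y(t,g)$ such that:
\begin{enumerate}[i)]
\item if $g'\in P$ and $Y(t,g')=Y(t,g)$, then $|D(t)|\lkb2^{-k-L}$;
\item $h_j(k+L)-h_j(k)\ge L+H(Y\mid t,P)-O(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\te_P$ be the least angle of a motion in $P$, and set
$$Y=\big\lfloor2^{k+L}\langle g\ga(t),\,ie^{i\te_P}\dot\ga(t)\rangle\big\rfloor .$$
Since $|\te-\te_P|\le2^{-L}$ and $|U(t)|\lkb 2^{-k}$, we have i).

Given $t$ and $g$, choose $t'$ uniformly from $K\cap[t]_k$, and let $Z=g\ga(t')$. Then $Z$ has the same law as $g\ga(t)$, and
$$Z=g\ga(t)+(t'-t)e^{i\te_P}\dot\ga(t)+O(2^{-k-L}).$$
So, given $t$ and $P$, the square $[Z]_k$ has $O(1)$ possible values, and given also $[Z]_{k+L}$, so does $Y$. As conditioning does not increase entropy, and $(P,Y)$ is a function of $(t,g)$,
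\begin{align*}
h_j(k+L)-h_j(k)&=H([Z]_{k+L}\mid[Z]_k)\ge H([Z]_{k+L}\mid t,P)-O(1)\\
&\ge H(Y\mid t,P)+H([Z]_{k+L}\mid t,g)-O(1).
\end{align*}
Since $\ga$ is bi-Lipschitz, $H([Z]_{k+L}\mid t,g)\ge H([t']_{k+L}\mid[t']_k)-O(1)$. This is $L-O(1)$, because $t'$ has bounded density and bounded support, so that $H([t']_m)=m+O(1)$ for all $m\ge 0$.
\end{proof}

We estimate $H(Y\mid t,P)$ by counting coincidences, as in Kaufman's proof of the projection theorem \cite{K}. Let $c=c(t,g)$ be the proportion of those $g'\in P$ for which $Y(t,g')=Y(t,g)$. For any event $W$ of probability $p\ge1/2$, Jensen's inequality gives
\begin{equation}
\label{jensen}
H(Y\mid t,P)=\ee\log\frac1c\ge p\Big(\log\frac1{\ee(c\,1_W)}-1\Big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{small}]
Apply Lemma \ref{step} to both pieces, with the partition of $G$ into dyadic cubes of level $k$. By independence and subadditivity of entropy,
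\begin{equation}
\label{both}
h(k+L)-h(k)\ge2L+H(Y_1,Y_2\mid t_1,t_2,P)-O(1).
\end{equation}
We will use \eqref{jensen} with $t=(t_1,t_2)$, $Y=(Y_1,Y_2)$ and the event $W$ of Lemma \ref{strips}.

Fix distinct $g,g'$ in the same cube, and let $d=|g-g'|=|(\phi,w)|$. Since $\phi^2\le2^{-k-L}$, formulas \eqref{dual} and \eqref{disp} give, for either piece,
$$D(t)=\tau_2(t)\,(\phi v-w_2u-w_1)+O(2^{-k-L}),\qquad(u,v)=\xi(t),$$
where $w=(w_1,w_2)$. Here $|\tau_2|\gkb1$ and $(u,v)$ is bounded. Therefore $|D(t)|\lkb2^{-k-L}$ forces $\xi(t)$ into a strip of width $O(2^{-k-L}/d)$, which depends only on $g,g'$ and is the same for both pieces. Indeed, this is clear if $|(\phi,w_2)|$ is at least a small constant times $d$. Otherwise $|\phi v-w_2u-w_1|\gkb d$, so the inequality is possible only if $d\lkb2^{-k-L}$, and then any wide enough strip will do. By Lemma \ref{strips}, the probability that $W$ holds and $g,g'$ have the same $(Y_1,Y_2)$ is
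\begin{equation}
\label{pairprob}
\lkb_\ep(2^{-k-L}/d)^{2-\ep}.
\end{equation}

Now fix $g$, and divide its cube into classes indexed by $m\in T\zz\cap[k,k+L]$. For $m<k+L$ the class is given by $2^{1-m-T}<d\le2^{1-m}$, and the last class by $d\le2^{1-k-L}$. By uniformity, class $m$ makes up a proportion $\lkb2^{F(k)-F(m)}$ of the cube. Use \eqref{pairprob} on all classes but the last, and the bound 1 on the last. With $M=F^*(k+L)-F(k)$ we obtain
$$\ee(c\,1_W)\lkb_\ep\sum_m2^{F(k)-F(m)-(2-\ep)(k+L-m)}\le2^{-M}\sum_m2^{\ep(k+L-m)}\lkb_\ep2^{-M+\ep L}.$$
Since $M\le2L$ and $p\ge1-\ep$, \eqref{jensen} shows that the entropy in \eqref{both} is at least $M-3\ep L-O_\ep(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{large}]
The idea is that a large surplus forces many different copies of $\ga(t)$ to be close together. Two such copies cross at an angle, so they rarely agree in the normal direction, as in C\'ordoba's argument for segments \cite{Co}. Summing over all angles would cost a factor depending on $k$, which we cannot afford. We avoid it by comparing each motion with only a bounded number of its neighbors.

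Let $C_0\ge4$ be a large constant, depending only on the admissible pair, and set
$$B=C_0/\rho(L),\qquad A=\lceil2^LB^3\rceil,\qquad Q(L)=L+\log(LA).$$
Call the non-empty intersections of $G$ with cubes of level $k$ \emph{atoms}. There are $N=2^{F(k)}$ atoms, all of the same size. In each atom $\al$ fix a motion $g_\al$, with angle $\te_\al$. Order the atoms by $\te_\al$, breaking ties arbitrarily.

Fix $t\in K$. Put two atoms in the same class if they have the same square $[g_\al\ga(t)]_k$ and the same interval $[\te_\al]_L$. Cut each class, in order, into \emph{blocks} of $A$ consecutive members, with at most one incomplete block left over. The blocks, viewed as subsets of $G$, form a partition $\pp_t$ to which Lemma \ref{step} applies.

The \emph{span} of a block is the set of all atoms, from any class, between its first and last member inclusive. Let $n(P)$ be the number of atoms $\al$ in the span of $P$ for which $g_\al\ga(t)$ is within $4\cdot2^{-k}$ of the square of $P$. We call $P$ \emph{good} if it is complete and $n(P)\le LA$.

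\begin{claim}
\label{good}
For each $t$, all but $O(N/L)$ atoms lie in good blocks.
\end{claim}

\begin{proof}
By the assumption on the surplus, there is $m\le k$ with $2^{F(m)}4^{k-m}\le2^{-Q(L)}N$. As $g$ ranges over one cube of level $m$, the point $g\ga(t)$ visits $O(4^{k-m})$ squares of level $k$. So there are $O(2^{L-Q(L)}N)$ classes, and the incomplete blocks contain $O(A2^{L-Q(L)}N)=O(N/L)$ atoms.

Different blocks with the same square have disjoint spans. Hence each atom is counted in $n(P)$ for $O(1)$ blocks, and $\sum_Pn(P)\lkb N$. So $O(N/(LA))$ blocks have $n(P)>LA$, and they contain $O(N/L)$ atoms.
\end{proof}

Now fix a motion $g$, lying in the atom $\al$, and let $t$ vary. Call an atom $\be$ \emph{far} if $|\te_\be-\te_\al|>B2^{-k}$, and in that case put
$$r_\be=\frac{2^{-k}}{|\te_\be-\te_\al|}<\frac1B.$$
Let $\mathcal S$ be the set of far atoms $\be$ that lie in the same good block as $\al$ for at least one $t\in K$. For each $\be\in\mathcal S$ choose such a value $t_\be$.

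\begin{claim}
\label{packing}
We have $\sum_{\be\in\mathcal S}r_\be\lkb LA$.
\end{claim}

\begin{proof}
By symmetry it is enough to consider the atoms $\be>\al$. The intervals $[t_\be-r_\be,t_\be+r_\be]$ lie in an interval of length 3, so it suffices to show that at most $LA$ of them can have a common point.

Take a family with a common point, and let $\be^*$ be its last atom. Put $t^*=t_{\be^*}$, and let $P$ be the good block of $\pp_{t^*}$ containing $\al$ and $\be^*$. Every $\be$ in the family satisfies $\al<\be\le\be^*$, so it lies in the span of $P$. Also $r_{\be^*}\le r_\be$, and hence $|t^*-t_\be|\le2r_\be$. The function $t\mapsto g_\be\ga(t)-g_\al\ga(t)$ has modulus at most $\sqrt2\cdot2^{-k}$ at $t_\be$, and Lipschitz constant at most $2^{-k}/r_\be$. Thus
$$|g_\be\ga(t^*)-g_\al\ga(t^*)|<4\cdot2^{-k}.$$
So every atom of the family is counted in $n(P)$, and $n(P)\le LA$.
\end{proof}

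\begin{claim}
\label{cross}
Let $\be\in\mathcal S$ and $g'\in\be$. The set of those $t\in K$ for which $g,g'$ lie in the same block and $Y(t,g)=Y(t,g')$ has measure $O(2^{-L}r_\be)$.
\end{claim}

\begin{proof}
We have $2^{-k}/(2r_\be)\le|\phi|\le2^{-L}$. Let $X$ be the set in question. On $X$ we have $|U(t)|\lkb2^{-k}$, whereas \eqref{disp} gives $|U(t)-U(t')|\gkb|\phi||t-t'|$. So the diameter of $X$ is $O(r_\be)$, which is at most $\rho(L)$ if $C_0$ is large enough.

Fix $t_0\in X$ and let $\psi(t)=\langle U(t),i\dot\ga(t_0)\rangle$. For $t\in X$, Lemma \ref{step} i) gives
$$|\psi(t)|\le|D(t)|+2^{-L}|U(t)|\lkb2^{-k-L}.$$
On the convex hull of $X$,
$$\dot\psi(t)=\langle(e^{i\phi}-1)\dot\ga(t),i\dot\ga(t_0)\rangle=\phi\,(1+O(2^{-L})).$$
For large $L$ it follows that $X$ has measure $O(2^{-k-L}/|\phi|)=O(2^{-L}r_\be)$.
\end{proof}

We can now finish the proof of the lemma. Let $W$ be the event that $P$ is good. By Claim \ref{good} its probability is $1-O(1/L)$. If an atom $\be$ shares a block with $\al$ and is not far, then $|g_\be-g_\al|\lkb B2^{-k}$, so there are $O(B^3)$ such atoms. A good block consists of $A$ atoms of equal size. Hence for each fixed $g$, by Claims \ref{packing} and \ref{cross},
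$$\ee_t(c\,1_W)\lkb\frac{B^3}A+\frac1A\sum_{\be\in\mathcal S}2^{-L}r_\be\lkb L2^{-L}.$$
Averaging over $g$ and using \eqref{jensen}, we get
$$H(Y\mid t,P)\ge(1-O(1/L))(L-\log L-O(1))\ge L-\log L-O(1).$$
Lemma \ref{step} ii) completes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{cover}]
Choose a multiple $L_1$ of $T$ so large that the bound in Lemma \ref{large} is at least $(2-\ep)L_1$, and let $Q=Q(L_1)$. Then choose a multiple $L_2\ge L_1$ of $T$ such that $\ep L_2$ exceeds the sum of $Q$ and the constant in Lemma \ref{small}. Finally, choose a multiple $k_0$ of $T$ with $2^{-k_0}\le\min(\rho(L_1),\rho(L_2))$. None of these choices depends on $G$ or $n$. We may assume that $n\ge k_0+L_2$.

Start at $k=k_0$. As long as $k\le n-L_2$, pass from $k$ to $k+L$, where $L=L_1$ if the surplus at level $k$ is at least $Q$, and $L=L_2$ otherwise. In both cases
\begin{equation}
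\label{incr}
h(k+L)-h(k)\ge(2-4\ep)L+F^*(k+L)-F^*(k).
\end{equation}
In the first case this follows from Lemma \ref{large}, since $F^*(k+L)-F^*(k)\le2L$. In the second it follows from Lemma \ref{small}, since $F(k)\le F^*(k)+Q$.

The process stops at a level in $(n-L_2,n]$. Summing \eqref{incr} and using \eqref{end}, we obtain
$$h(n)\ge(2-4\ep)n+\log|G|-O_\ep(1).$$
On the other hand, $h_j(n)\le\log N(G(\Ga_j),\de)+O(1)$. Taking into account the factor $\de^\ep$ lost in making $G$ uniform, we get the proposition with $5\ep$ in place of $\ep$.
\end{proof}

\section{Proof of the lower bounds from Proposition \ref{cover}}
\label{deduce}

\begin{lemma}
\label{exists}
After a rotation of the coordinates, every non-degenerate rectifiable set $\Ga$ contains the sets $\Ga_1,\Ga_2$ of an admissible pair.
\end{lemma}

\begin{proof}
Suppose that some pencil contains the normal lines at a subset of $\Ga$ of positive measure. Choose a compact part $\Ga_1$ of this subset, of positive measure, lying on a short $C^1$ arc whose normals at $\Ga_1$ belong to the pencil. By non-degeneracy we can choose $\Ga_2\su\Ga$ in the same way with no normal in the pencil. Rotate the coordinates so that neither arc has a horizontal tangent. Then (b) holds.

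If there is no such pencil, take two disjoint compact subsets of $\Ga$ of positive measure on one short $C^1$ arc, and choose the coordinates as before. Then (a) holds, and $\xi(K_1)$, $\xi(K_2)$ are disjoint because $\xi$ is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
The statement is trivial if $\dim G=0$. Otherwise fix $0<\al<\min(2,\dim G)$. A rotation of the coordinates acts isometrically on the parameters $(\te,\om)$, so we may take an admissible pair in $\Ga$ by Lemma \ref{exists}. Discarding a null set, we may assume that every non-empty relatively open subset of $K_j$ has positive measure.

Suppose that $G(\Ga)\su\bigcup_{i=1}^\infty E_i$, where the $E_i$ are compact. By the Baire category theorem, for each $g\in G$ and $j=1,2$ there are an index $i_j$ and a closed interval $J_j$ with rational endpoints, whose interior meets $K_j$, such that $g\ga_j(K_j\cap J_j)\su E_{i_j}$. There are countably many possibilities. So one choice of $i_1,i_2,J_1,J_2$ works for all $g$ in a bounded set $G'\su G$ with $\hau^\al_\infty(G')>0$. Replace $K_j$ by $K_j\cap J_j$; the pair remains admissible.

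Let $\de=2^{-n}$, and let $G_\de$ be a maximal subset of $G'$ with at most $(r/\de)^2$ points in each dyadic cube of side $r\ge\de$. By maximality, $G'$ is covered by the cubes in which equality holds. The largest of these cubes are disjoint. If their sides are $r_l$, then
$$|G_\de|=\sum_l(r_l/\de)^2\ge\sum_l(r_l/\de)^\al\gkb\de^{-\al}\hau^\al_\infty(G').$$
By Proposition \ref{cover}, for every $\ep>0$ and every $n$,
$$N(E_{i_1},\de)\,N(E_{i_2},\de)\gkb_\ep\de^{-2-\al+\ep}.$$
If $G(\Ga)$ is bounded, take every $E_i$ to be its closure to get $\ldim G(\Ga)\ge1+\al/2$. For an arbitrary cover, the inequality shows that $E_{i_1}$ or $E_{i_2}$ has upper Minkowski dimension at least $1+\al/2$. Hence $\pdim G(\Ga)\ge1+\al/2$. Now let $\al$ increase to $\min(2,\dim G)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{curves}]
Let $\ga$ be a Lipschitz unit speed parametrization of $\Ga$. For almost every $t$, the point $\ga(t)$ avoids any prescribed $\hau^1$-null set, and $\dot\ga(t)$ is perpendicular to the normal line of $\Ga$ at $\ga(t)$. If almost all normals pass through a point $z$, then $|\ga-z|^2$ has zero derivative almost everywhere, so $\Ga$ lies on a circle, which is excluded. If almost all normals are parallel, then in the same way $\Ga$ is a segment, and $\dim E=2$ by \cite{D}.

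In the remaining case $\Ga$ is non-degenerate. A set $G$ containing a motion of every angle projects onto an interval, so $\dim G\ge1$, and Theorem \ref{general} applies.
\end{proof}

\section{The constructions}
\label{examples}

\subsection{Two circles}
We prove the last statement of Theorem \ref{curves} by rotating alternately about the two centers. The construction is modelled on the one in \cite[Section 4.1]{SY}, with a different choice of scales.

Let the centers be $0$ and $z$. Choose negative powers $r_j$ of 2 with $r_{j+1}\le r_j^{j+2}$. For $\te\in[0,2\pi)$, let $\al_j$ and $\be_j$ be $\te$ rounded down to a multiple of $r_j$ and of $r_j^2$, respectively. Define
$$\om(\te)=z\sum_{j=1}^\infty\big(e^{i\al_j}-e^{i\be_j}\big),$$
and let $E$ be the closure of $\bigcup_\te(e^{i\te}\Ga+\om(\te))$. The $j$th term of the series is $O(r_j)$, so $E$ is compact.

Let $\om_j$ be the sum of the first $j-1$ terms. It takes $O(r_{j-1}^{-2})$ values, and it is determined by $\al_j$. The centers of the two moved circles are
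$$\om(\te)=\om_j+O(r_j),\qquad e^{i\te}z+\om(\te)=\om_j+e^{i\al_j}z+O(r_j^2).$$
So for $\de=r_j^2$, the set $E(\de)$ is covered by $O(r_{j-1}^{-2})$ annuli of width $O(r_j)$ and $O(r_j^{-1})$ annuli of width $O(r_j^2)$. Hence $\leb(E(\de))\le\de^{1/2-o(1)}$ as $j\to\infty$, and $\ldim E\le3/2$. Equality follows from the lower bound. \qed

\subsection{Cantor graphs}
We prove Theorem \ref{cantor}. As in \cite{A}, we make $\Ga$ almost invariant under certain small rotations at a sparse sequence of scales. Here this has to be done while keeping the digit structure at every level. We do so by adding a flat parabola to a self-affine graph.

Choose integers $1=n_0<n_1<\cdots$ growing so fast that $b^{-n_k}\le a^{-n_{k-1}}$ and $n_k/(n_0+\dots+n_{k-1})\to\infty$, and put $\de_k=a^{-n_k}$. Let $x(d)=d$ at the first level. Suppose that the digits have been chosen up to level $p=n_{k-1}$, and write
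$$n=n_k,\qquad\de=a^{-n},\qquad h=b^{-n},\qquad\ka=\de/h,\qquad q(y)=\ka y^2/2.$$
For a word $\mathbf y=(y_1,\dots,y_j)$ let
$$y=\sum_{l\le j}y_lb^{-l},\qquad f(y)=\sum_{l\le j}y_la^{-l},\qquad X(\mathbf y)=\sum_{l\le j}x(y_1,\dots,y_l)a^{-l}.$$

\begin{lemma}
\label{digits}
Increasing injections can be chosen at the levels $p+1,\dots,n$ so that, for some set $\mathcal W$ of at most $b^p2^n$ real numbers, $\Ga$ is covered by the rectangles
$$\big(q(y)+f(y)+w,\ y\big)+[-\de,\de]\times[0,h],\qquad y\in h\zz\cap[0,1),\quad w\in\mathcal W,$$
however the later digits are chosen.
\end{lemma}

\begin{proof}
Along with the digits, we define numbers $w(\mathbf y)$ for the words of length $j\in[p,n]$ such that
\begin{equation}
\label{invariant}
e(\mathbf y):=q(y)+f(y)+w(\mathbf y)-X(\mathbf y)\in[0,a^{-j}).
\end{equation}
For $j=p$ choose $w(\mathbf y)$ so that $e(\mathbf y)=0$. Now let $\mathbf y$ have length $j$, where $p\le j<n$. Take $\eta\in\{0,a^{-j}/2\}$ with $e(\mathbf y)-\eta\in[0,a^{-j}/2)$. For $0\le d<b$ define $w(\mathbf y,d)=w(\mathbf y)-\eta$ and
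$$x(\mathbf y,d)=\Big\lfloor a^{j+1}(e(\mathbf y)-\eta)+d+a^{j+1}\big(q(y+db^{-j-1})-q(y)\big)\Big\rfloor .$$
The last summand increases with $d$. It lies in $[0,d]$, because $0\le q'\le\ka\le(b/a)^{j+1}$ on $[0,1]$. So $x(\mathbf y,d)$ is strictly increasing in $d$, and $0\le x(\mathbf y,d)<a/2+2b\le a$. Moreover, $a^{j+1}e(\mathbf y,d)$ is the fractional part of the expression inside the floor, so \eqref{invariant} persists.

For words of length $n$, the number $w(\mathbf y)$ takes at most $b^p2^{n-p}$ values. Let $\mathcal W$ be the set of these values. The covering follows from \eqref{invariant} with $j=n$.
\end{proof}

Carrying this out for all $k$ defines a monotone Cantor graph $\Ga$. We next define the translations belonging to stage $k$. Let $m$ be the least integer with $b^{-m}\le\min(\de_{k-1},h/\ka)$. Then $1\le m\le n$, and $\psi=\ka b^{-m}$ satisfies
\begin{equation}
\label{psi}
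b^{-1}\de_{k-1}\min(\ka,h)\le\psi\le\min(\ka,h).
\end{equation}
For $v\in V=h\zz\cap[0,b^{-m})$ let $z(v)=(q(v)+f(v),v)$, so that $|z(v)|\lkb\de_{k-1}$. Put
$$S=\bigcup_{v\in V}\big(e^{-i\ka v}\Ga+z(v)\big).$$

\begin{lemma}
\label{overlap}
For each fixed $C$ we have $\leb(S(C\de))\lkb_C b^p4^n\de$.
\end{lemma}

\begin{proof}
By \eqref{psi}, $\ka v\le h$ and $(\ka v)^2\le\ka h=\de$. So multiplication by $e^{-i\ka v}$ sends a point $(x,y')$ of the unit square to $(x+\ka vy'+O(\de),\,y'+O(h))$. If $|y'-y|\le h$, then $\ka vy'=\ka vy+O(\de)$. Since $q(y)+\ka vy+q(v)=q(y+v)$, Lemma \ref{digits} shows that $S(C\de)$ is covered by rectangles of size $O_C(\de)\times O_C(h)$ centered at the points
$$\big(q(y+v)+f(y)+f(v)+w,\ y+v\big).$$
Such a point is determined by $w$ and the $n$ digit sums $y_l+v_l\in\{0,\dots,2b-2\}$. So there are at most $b^p2^n(2b)^n$ rectangles, each of area $O_C(\de b^{-n})$.
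\end{proof}

Since $\ka V=\de\zz\cap[0,\psi)$, every $\te\in[0,2\pi)$ can be written uniquely as $\te=l\psi+\ka v+\te_0$, where $l\ge0$ is an integer, $v\in V$ and $0\le\te_0<\de$. Define $\om_k(\te)=e^{-il\psi}z(v)$. Then $\om_k$ takes $O(1/\de_k)$ values, $|\om_k|\lkb\de_{k-1}$, and
$$e^{-i\te}\Ga+\om_k(\te)\su\big(e^{-il\psi}S\big)(2\de).$$
Let $E$ be the closure of $\bigcup_\te\big(e^{-i\te}\Ga+\sum_{k\ge1}\om_k(\te)\big)$. This is a compact $\Ga$-Besicovitch set.

At the scale $\de=\de_k$, the terms after $\om_k$ contribute $O(\de)$, and the sum of the terms before it takes $\de^{-o(1)}$ values as $k\to\infty$. There are $O(1/\psi)$ values of $l$. Both $b^p$ and $1/\de_{k-1}$ are $\de^{-o(1)}$. Lemma \ref{overlap} and \eqref{psi} therefore give
$$\leb(E(\de))\le\de^{-o(1)}\,\frac{4^n\de}{\min(\ka,h)}=\de^{\min(s,1-s)-\log4/\log a-o(1)},$$
which is the first statement of Theorem \ref{cantor}.

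For the second, let $s\le1/2$. Replacing $(a,b)$ by $(a^j,b^j)$ does not change $s$, so letting $j\to\infty$ shows that the infimum is at most $2-s$. The opposite inequality is \cite[Remark 3.5]{ACH}, which states that $\dim E\ge2-s$ for every Borel Besicovitch set of every Cantor graph. \qed

\end{document}
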